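\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{On the cohomology of $G$-manifolds of homogeneity rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

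\begin{abstract}
Masuda and Panov proved that a torus manifold has no odd-degree cohomology exactly when it is locally standard and all faces of its orbit space are acyclic. We extend this theorem from tori to all compact connected Lie groups $G$. Half-dimensional actions are replaced by actions of \emph{homogeneity rank zero}. For these, the vanishing of odd-degree cohomology implies local standardness and face-acyclicity at every prime. In particular, the orbit space is acyclic over $\Z$ if the odd-degree integral cohomology vanishes. The converse holds over $\Q$ and at every prime not dividing the order of the Weyl group. It fails over $\Z$, as we show by an action of $SU(2)^3$ on a simply connected $12$-manifold.
\end{abstract}

\maketitle

\section{Introduction}

A torus $T^n$ acting effectively with a fixed point needs a manifold of dimension at least $2n$. The closed orientable manifolds attaining this bound are the \emph{torus manifolds}, which include compact non-singular toric varieties. Masuda and Panov~\cite{MP} showed that a torus manifold $M$ has $H^{odd}(M;\Z)=0$ if and only if the action is locally standard and every face of $M/T$ is acyclic.

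This criterion has since been extended within the class of torus actions. With real coefficients, Goertsches and T\"oben~\cite{GT} treated actions without fixed points and connected the subject with earlier work of Bredon~\cite{Br74}. Franz~\cite{Fr1} characterised equivariant formality in characteristic zero through the stratified orbit space of a blow-up. Ayzenberg and Masuda~\cite{AM} gave a criterion for actions of complexity one in general position; see also~\cite{Wa}. For non-abelian groups, Goertsches and Rollenske~\cite{GR} and Franz~\cite{Fr2} developed the commutative algebra of real equivariant cohomology, and Goertsches and Mare~\cite{GM} studied cohomogeneity one. We know of no earlier version of the face-acyclicity criterion for non-abelian groups, even over~$\Q$.

Let a compact connected Lie group $G$, with maximal torus $T$ and Weyl group $W$, act smoothly on a closed connected orientable manifold $M$ with principal isotropy group $H$. If $M^T\ne\varnothing$, then
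\[
  \dim M/G\ \ge\ \rk G-\rk H
\]
by a result of Bredon~\cite[Ch.~IV]{Br72}. When equality holds, the action has \emph{homogeneity rank zero} in the terminology of P\"uttmann~\cite{Pu}. Besides torus manifolds, this class contains their quaternionic analogues, homogeneous spaces of equal rank, and multiplicity-free Hamiltonian manifolds such as smooth projective spherical varieties. The restricted $T$-action may have arbitrarily large complexity.

The \emph{faces} of such an action are the quotients $N/Z_A$. Here $N$ is a component of the fixed point set of a subgroup $A\subset T$, and $Z_A$ is the identity component of the centraliser of $A$. Over $\kk=\F_p$ we use the subgroups whose component group is a $p$-group, and over $\kk=\Q$ the subtori. We call $M$ \emph{locally standard} over $\kk$ if each $Z_A$ acts on each $N$ with homogeneity rank zero, and \emph{face-acyclic} over $\kk$ if each face is $\kk$-acyclic. For $G=T$ these conditions, imposed at all primes, are the usual ones.

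Our first result (Theorem~\ref{direct} and Corollary~\ref{integral}) needs no assumption on $G$ or on the prime.

\begin{mainthm}\label{A}
Let $M$ have homogeneity rank zero, and let $\kk$ be $\Q$ or $\F_p$. If $H^{odd}(M;\kk)=0$, then $M$ is locally standard and face-acyclic over $\kk$. In particular, if $H^{odd}(M;\Z)=0$, then $M/G$ is acyclic over $\Z$.
\end{mainthm}

The orbit space of a multiplicity-free Hamiltonian manifold is its moment polytope, and Theorem~\ref{A} is a counterpart of this fact with no symplectic form. The second result (Theorem~\ref{converse}) is the criterion itself.

\begin{mainthm}\label{B}
Let $M$ have homogeneity rank zero, and suppose that $|W|$ is invertible in $\kk$. Then $H^{odd}(M;\kk)=0$ if and only if $M$ is locally standard and face-acyclic over $\kk$.
\end{mainthm}

A torus has trivial Weyl group, so the integral theorem of Masuda and Panov is the case $G=T$. We also obtain a formula for the Betti numbers that generalises the $h$-vector (Corollary~\ref{betti}).

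One would like to drop the hypothesis on $|W|$ and have an equivalence over $\Z$ for all groups. This is impossible (Theorem~\ref{counter}).

\begin{mainthm}\label{Cthm}
There is a simply connected $12$-manifold $M$ with an action of $SU(2)^3$ of homogeneity rank zero which is locally standard and face-acyclic over $\Q$ and over every $\F_p$, but has $H^3(M;\Z)\cong\Z/2$.
\end{mainthm}

We do not know whether the ``if'' part of Theorem~\ref{B} can fail at an odd prime dividing $|W|$. The companion theorem of~\cite{MP} on generation in degree two is not considered here.

The proof in~\cite{MP} uses the corners of the orbit space, a canonical model built from a characteristic function, and face rings. These tools are not available for general $G$. We control the orbit space locally by the soul theorem, and prove the converse by bounding the degrees of local cohomology from both sides. No classification of groups or representations is used.

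Section~\ref{prelim} collects three general lemmas. Section~\ref{rank} introduces faces, and Section~\ref{local} describes the orbit space of a locally standard action. Theorems~\ref{A}, \ref{B} and~\ref{Cthm} are proved in Sections~\ref{orbit}, \ref{equiv} and~\ref{torsion} respectively.

\section{Preliminaries}\label{prelim}

Throughout, $G$ is a compact connected Lie group of rank $r$, with maximal torus $T$ and Weyl group $W$. The field $\kk$ is $\Q$ or $\F_p$, and $p\ge0$ is its characteristic. Cohomology and acyclicity refer to $\kk$ unless other coefficients are shown. A finite group is \emph{tame} if its order is invertible in $\kk$. We put $R=H^*(BT)$.

A \emph{$G$-manifold} is a closed connected smooth manifold $M$, orientable over $\kk$, with a smooth action of $G$. The action need not be effective. We write $Q=M/G$, and $H$ for a principal isotropy group. For $x\in M$ we denote the isotropy group by $G_x$ and the slice representation by $V_x$, and we identify $V_x$ with a slice at $x$. We use the slice theorem, the principal orbit theorem and Smith theory as presented in~\cite{Br72}. By equivariant triangulation, the subspaces and orbit spaces that we consider have the homotopy type of finite complexes.

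A closed subgroup $A\subset T$ is \emph{admissible} if $\pi_0(A)$ is a $p$-group; for $p=0$ this means that $A$ is connected. Let $Z_A$ be the identity component of the centraliser of $A$ in $G$. It contains $T$, and it is the whole centraliser when $A$ is a torus.

\begin{lemma}\label{smith}
Let $A$ be admissible and $N$ a component of $M^A$. Then $N$ is orientable over $\kk$. If $H^{odd}(M)=0$, then $H^{odd}(N)=0$ and $N^T\ne\varnothing$.
\end{lemma}
\begin{proof}
If $p\ne2$, then $A$ has no character of order two, so the normal bundle of $N$ admits a complex structure. This gives the first claim. If $H^{odd}(M)=0$, the Smith inequality gives
\[
  \dim H^*(M^A)\le\dim H^*(M)=\chi(M)=\chi(M^T)=\chi(M^A).
\]
Hence $H^{odd}(N)=0$ and $\chi(N^T)=\chi(N)>0$.
\end{proof}

\begin{lemma}\label{localis}
Let $\p\subset R$ be a prime ideal not containing $H^2(BT)$. There is an admissible subgroup $A\ne1$ such that $H_T^*(M)_\p\to H_T^*(M^A)_\p$ is an isomorphism.
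\end{lemma}
\begin{proof}
Choose a circle $A$ if $p=0$, or a subgroup $A$ of order $p$ if $p>0$, such that the proper subspace $\p\cap H^2(BT)$ restricts to zero in $H^2(BA)$. If $x\notin M^A$, some character of $T$ is trivial on $T_x$ but not on $A$. Its Chern class lies outside $\p$ and vanishes in $H^*(BT_x)$. Now apply the localisation theorem~\cite[\S2]{AFP}.
\end{proof}

A bundle with fibre $G/T$ need not induce an injection in cohomology mod $p$. It does so in the lowest degree, and this is why Theorem~\ref{A} holds at all primes.

\begin{lemma}\label{lowest}
Let $E\to B$ be the $G/T$-bundle associated with a principal $G$-bundle over a connected space whose integral homology groups are finitely generated. If $H^j(B)=0$ for $0<j<i$, then $H^i(B)\to H^i(E)$ is injective.
\end{lemma}
\begin{proof}
Over $\Q$ the Serre spectral sequence collapses, because $H^*(BT;\Q)$ maps onto $H^*(G/T;\Q)$. So let $p>0$ and $i\ge2$. By universal coefficients, $H^j(B;\Z_{(p)})=0$ for $0<j<i$, and $H^i(B;\Z_{(p)})$ is torsion-free. With coefficients in either $\F_p$ or $\Z_{(p)}$, the kernel in question is therefore the image of the transgression $H^{i-1}(G/T)\to H^i(B)$, which is defined everywhere. Over $\Z_{(p)}$ the transgression is zero, since it is rationally zero and its target is torsion-free. As $H^*(G/T;\Z)$ has no torsion, every mod $p$ class of $G/T$ lifts to $\Z_{(p)}$. Hence the transgression is zero over $\F_p$ too.
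\end{proof}

\section{Actions of homogeneity rank zero}\label{rank}

For a $G$-manifold $M$ put
\[
  c(M)=\dim Q+\rk H-r.
\]
This is minus the homogeneity rank. It does not change when $G$ is divided by a closed normal subgroup acting trivially. If $c(M)=0$, then $\dim M=(\dim G+r)-(\dim H+\rk H)$ is even.

\begin{definition}
A \emph{facial submanifold} is a pair $(A,N)$, where $A$ is admissible and $N$ is a component of $M^A$. We regard $N$ as a $Z_A$-manifold and compute $c(N)$ accordingly. The space $N/Z_A$ is a \emph{face}; the choice $A=1$ gives the face $Q$. We say that $M$ is \emph{locally standard} if $c(N)=0$ for every facial submanifold, and \emph{face-acyclic} if every face is acyclic.
\end{definition}

\begin{example}
An effective torus action has $c(M)=0$ exactly when $\dim M=2r$. An action of $Sp(1)^n$ on a $4n$-manifold with finite principal isotropy groups has $c(M)=0$. So do multiplicity-free Hamiltonian actions, cf.~\cite{HW}.
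\end{example}

\begin{example}
A face need not embed in $Q$. For the diagonal action of $SO(4)$ on $S^3\times S^3$ we have $H=SO(2)$ and $c(M)=0$. All isotropy groups have rank one, and $Q$ is an interval. The face belonging to $A=SO(2)$ is a circle, which detects the odd-degree cohomology.
\end{example}

Let $d(x)$ be the dimension of the $G_x$-fixed subspace of $V_x$, that is, of the orbit type stratum of $Q$ through the image of $x$. The point $x$ is principal if and only if $d(x)=\dim Q$. If $x$ lies in a facial submanifold $(A,N)$, then $N$ coincides near $x$ with $Z_A\cdot V_x^A$, and $V_x^A$ is the slice of $N$ at $x$. We call $x$ \emph{generic in $N$} if $G_x$ acts trivially on $V_x^A$. Part (1) of the next lemma is Bredon's inequality; see also~\cite{Pu}.

\begin{lemma}\label{ineq}
Let $M$ be a $G$-manifold and $(A,N)$ a facial submanifold.
\begin{enumerate}
\item If $x\in M$ is not principal, there are points $y$ arbitrarily close to $x$ with $d(y)>d(x)$ and $\rk G_y\ge\rk G_x-1$. Consequently $d(x)+\rk G_x-r\le c(M)$ for all $x$.
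\item Generic points are dense in $N$. If $y$ is generic, then $\dim N/Z_A=d(y)$ and $c(N)=d(y)+\rk(G_y\cap Z_A)-r$.
\item We have $c(N)\le c(M)$. If $N^T\ne\varnothing$, then $c(N)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $K=G_x$ and $V=V_x$. Choose $y\ne0$ in the orthogonal complement of $V^K$, lying in an irreducible subrepresentation of a maximal torus of $K$. Then $\rk K_y\ge\rk K-1$. The slice at $y$ contains $V^K\oplus\R y$, which $K_y$ fixes, so $d(y)>d(x)$. Repeating this step we reach a principal point without ever decreasing $d+\rk$.

(2) In a given open subset of $N$ choose $y$ with $G_y$ minimal under inclusion. All small vectors of $V_y^A$ then have isotropy group $G_y$, so $y$ is generic. A generic point is principal for the action of $Z_A$ on $N$, and the formulae follow.

(3) The first claim follows from (1) and (2). For the second, apply (1) to the $Z_A$-manifold $N$ at a $T$-fixed point.
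\end{proof}

By (2), local standardness can be checked in invariant neighbourhoods of orbits. The next lemma permits induction on dimension.

\begin{lemma}\label{inherit}
Local standardness and face-acyclicity each pass to facial submanifolds, and to the action of $G/C$ for a closed normal subgroup $C$ acting trivially. The Weyl groups of $Z_A$ and $G/C$ have order dividing $|W|$.
\end{lemma}
\begin{proof}
If $(A,N)$ is facial in $M$ and $(A',N')$ is facial in $N$, then $(AA',N')$ is facial in $M$, with the same acting group. Every admissible subgroup $\bar A$ of the image of $T$ in $G/C$ is the image of an admissible $A\subset T$. Then $M^A=M^{\bar A}$, and $Z_A\to Z_{\bar A}$ is onto, as one sees on Lie algebras. The two Weyl groups are a subgroup and a quotient of $W$.
\end{proof}

\section{Locally standard actions and their orbit spaces}\label{local}

The \emph{boundary} of an orbit space is the closure of the union of its orbit type strata of codimension one. We need the soul orbit theorem for round spheres.

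\begin{theorem}[see \cite{Wi}, \cite{HS}]\label{soul}
Let a compact Lie group $K$ act isometrically on a round sphere $\Sigma$ of dimension at least two, and suppose that $\Sigma/K$ has non-empty boundary. Then the complement in $\Sigma$ of the preimage of the boundary is equivariantly homeomorphic to the normal bundle of an orbit.
\end{theorem}

The following statement replaces the structure of a manifold with corners.

\begin{proposition}\label{interior}
Let $M$ be locally standard, with $H$ finite. Let $M^\circ$ be the open set of points with finite isotropy group, and put $Q^\circ=M^\circ/G$.
\begin{enumerate}
\item If $p>0$ and $x\in M^\circ$, every element of $p$-power order in $G_x$ acts trivially on $V_x$.
\item $Q^\circ$ is an orientable $\kk$-homology manifold of dimension $r$.
\item The restriction $H^*(Q)\to H^*(Q^\circ)$ is an isomorphism.
\item If $H$ is tame, then $\pi_0(G_x)$ is tame for every $x\in M$.
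\end{enumerate}
\end{proposition}
\begin{proof}
Since $c(M)=0$, we have $\dim Q=r$.

(1) After moving $x$ in its orbit, the element generates an admissible subgroup $A\subset T$. For the component $N$ of $M^A$ through $x$ we have $0=c(N)=\dim V_x^A-r$. Thus $V_x^A=V_x$.

(2) By (1), $Q^\circ$ is locally the quotient of $\R^r$ by a tame linear group. If $p=2$, these groups have odd order. If $p\ne2$, orientations of $M$ and $\g$ orient all the slices invariantly, because $G$ is connected. In both cases the local groups lie in $SO(r)$, and (2) follows.

(3) We first show that $Q\setminus Q^\circ$ is the boundary of $Q$. The local groups of $Q^\circ$ contain no reflections, so $Q^\circ$ misses the boundary. Now let $x\notin M^\circ$. We may assume that a maximal torus $S$ of $G_x$ lies in $T$. Choose a generic point $y$ of $M^S$ close to $x$. Then $S$ is a maximal torus of $G_y$, and Lemma~\ref{ineq}(2) together with local standardness gives
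\begin{equation}\label{tight}
  d(y)+\rk G_y=r.
\end{equation}
The left-hand side never exceeds $r$. So the step in Lemma~\ref{ineq}(1) preserves~\eqref{tight} and lowers the rank by exactly one. Repeating it, we find points arbitrarily close to $x$ with isotropy rank one and $d=r-1$. Hence $x$ lies over the boundary.

Still assuming $x\notin M^\circ$, put $K=G_x$, $V=V_x$ and $V^\circ=V\cap M^\circ$. The unit sphere $\Sigma\subset V$ has dimension $r+\dim K-1$. If $r=1$, then $K$ is transitive on $\Sigma$ and $V^\circ=V\setminus0$. If $r>1$, the previous paragraph shows that $\Sigma/K$ has non-empty boundary, with preimage $\Sigma\setminus V^\circ$, so Theorem~\ref{soul} applies. In either case $V^\circ$ is equivariantly homotopy equivalent to an orbit $K/K_v$ with $v\in V^\circ$, and $V^\circ/K$ is contractible. Thus every point of $Q$ has a basis of neighbourhoods $U$ with $U\cap Q^\circ$ contractible. The Leray spectral sequence of the inclusion $Q^\circ\to Q$ gives (3).

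(4) For $x\in M^\circ$ the kernel of the slice representation is conjugate to $H$, so $G_x$ is tame by (1). For other $x$ we keep the notation above. The set $V\setminus V^\circ$ has codimension at least two, since its orbits and its strata both have smaller dimension than the principal ones. Hence $V^\circ$ is connected, and so is $K/K_v$. Therefore the tame group $K_v$ maps onto $\pi_0(K)$.
\end{proof}

\begin{remark}
Let $G=T$ act effectively, and let $M$ be locally standard over every $\F_p$. By (4), each isotropy group $K=T_x$ is a torus. The condition $c(N)=0$ for $A=K$ says that the faithful representation $V_x/V_x^K$ has dimension $2\dim K$. So $M$ is locally modelled on the standard action on $\C^r$. The converse is immediate from the model, and our faces are then the faces of the manifold with corners $Q$. Thus our terminology agrees with that of~\cite{MP}.
\end{remark}

\section{Orbit spaces of manifolds without odd-degree cohomology}\label{orbit}

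We first reduce to finite principal isotropy groups by a variant of the Luna--Richardson reduction. For a facial submanifold $(S,N)$ with $S$ a torus, put
\[
  \Gamma_N=\{g\in N_G(S)\colon gN=N\}.
\]
This group contains $Z_S$ with finite index.

\begin{lemma}\label{reduction}
Let $x$ be principal, let $S\subset T$ be a maximal torus of $G_x$, and let $N$ be the component of $M^S$ through $x$. Then $N/\Gamma_N\to Q$ is a homeomorphism.
\end{lemma}
\begin{proof}
The image of $N$ in $Q$ is closed. It meets the principal stratum in a non-empty open set, because $N$ contains the slice at each of its principal points. The principal stratum is connected and dense, so the map is onto.

The point $x$ is generic in $N$. By Lemma~\ref{ineq}(2), every generic point $y$ has $d(y)=d(x)=\dim Q$. Hence principal points of $M$ are dense in $N$. Now suppose that $y$ and $gy$ lie in $N$, and put $S'=g^{-1}Sg$. Applying density to $N$ and $g^{-1}N$, we see that $V_y^S$ and $V_y^{S'}$ both contain principal points. So $S$ and $S'$ are maximal tori of principal isotropy groups of the $G_y$-action on $V_y$, and $S'=kSk^{-1}$ for some $k\in G_y$. The element $gk$ normalises $S$ and takes $y$ to $gy$, so it lies in $\Gamma_N$. This proves injectivity.
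\end{proof}

We shall use the fact that the quotient of a finite acyclic complex by a finite group is acyclic. It follows from Smith theory for a Sylow subgroup and the transfer~\cite[Ch.~III]{Br72}.

\begin{theorem}\label{direct}
If $c(M)=0$ and $H^{odd}(M)=0$, then $M$ is locally standard and face-acyclic.
\end{theorem}
\begin{proof}
By Lemmas~\ref{smith} and~\ref{ineq}(3), every facial submanifold $N$ has $H^{odd}(N)=0$ and $c(N)=0$. So $M$ is locally standard, and it suffices to show that the hypotheses force $Q$ to be acyclic. We argue by induction on $\dim M$, for all $G$ at once. We may assume that $\dim M>0$ and that the action is effective. Then $r>0$, and all faces with $A\ne1$ are acyclic by induction.

\smallskip\noindent\emph{Case 1: $H$ is infinite.} By Lemma~\ref{reduction}, $Q$ is the quotient of an acyclic face $N/Z_S$ by a finite group.

\smallskip\noindent\emph{Case 2: $H$ is finite but not tame.} Consider the $G$-space
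\[
  X=\{(x,g)\in M^\circ\times G\colon gx=x,\ g\text{ has order }p\}.
\]
By Proposition~\ref{interior}(1), the part of $X$ over a tube $G\times_KV\subset M^\circ$ is $G\times_K(V\times I)$, where $I$ is the set of elements of order $p$ in the kernel of the slice representation. Hence $X\to M^\circ$ is a covering. Its degree $\ell$ is the number of elements of order $p$ in $H$, so $\ell\equiv-1\pmod p$ by Frobenius' theorem.

The induced map $f\colon X/G\to Q^\circ$ is proper with finite fibres. Summing invariant locally constant functions over the fibres of $X\to M^\circ$ defines a map of sheaves $f_*\kk\to\kk$, and the composite $\kk\to f_*\kk\to\kk$ is multiplication by $\ell$. Therefore
\[
  H^*(Q)\cong H^*(Q^\circ)\longrightarrow H^*(X/G)
\]
is injective. But $X/G\to Q$ factors through the disjoint union of the spaces $M^g/Z(g)$, where $g\in T$ runs over representatives of the conjugacy classes of order $p$, and $Z(g)$ is the centraliser. Each component of this union is the quotient of an acyclic face by a finite group. So $H^i(Q)=0$ for $i>0$.

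\smallskip\noindent\emph{Case 3: $H$ is finite and tame.} All isotropy groups in $M^\circ$ are tame, so $H^*(Q)\cong H^*(Q^\circ)\cong H_G^*(M^\circ)$. Suppose that $0\ne u\in H^i(Q)$, with $i>0$ minimal. Apply Lemma~\ref{lowest} to $EG\times_TM^\circ\to EG\times_GM^\circ$. It shows that $u$ has non-zero image in $H_T^*(M^\circ)$, and hence in $H_T^*(M)$.

Since $H^{odd}(M)=0$, the $R$-module $H_T^*(M)$ is free. By Lemma~\ref{localis} with $\p=0$, it embeds in $H_T^*(M^A)$ for some admissible $A\ne1$. For each component $N$ of $M^A$, however, the map $EG\times_TN\to Q$ factors through the acyclic space $N/Z_A$. So $u$ vanishes in $H_T^*(M^A)$, a contradiction.
\end{proof}

\begin{corollary}\label{integral}
Let $M$ be orientable with $c(M)=0$ and $H^{odd}(M;\Z)=0$. Then $Q$ is acyclic over $\Z$, as is every face $N/Z_S$ with $S$ a torus. If $M$ is also simply connected, then $Q$ is contractible.
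\end{corollary}
\begin{proof}
As $\dim M$ is even, Poincar\'e duality shows that $H^*(M;\Z)$ is torsion-free. So Theorem~\ref{direct} applies over every $\F_p$. The last claim holds because $\pi_1(M)\to\pi_1(Q)$ is onto for connected $G$.
\end{proof}

\section{Equivariant cohomology of face-acyclic actions}\label{equiv}

In this section $W$ is tame. By Borel's classical results, $P=H^*(BG)=R^W$ is then a polynomial ring on generators of degrees $2d_1,\dots,2d_r$, with
\begin{equation}\label{degrees}
  2d_1+\dots+2d_r=\dim G+r.
\end{equation}
Moreover, $R$ is a finitely generated free $P$-module, and $H_T^*(X,Y)=R\otimes_PH_G^*(X,Y)$ for every $G$-pair. We write $\m=P^{>0}$ and $L=H_G^*(M)$. For a subtorus $S\subset T$, the group $N_G(S)/Z_S$ is a subquotient of $W$ and is therefore tame. Our reference for commutative algebra is~\cite{BH}.

\subsection{The rank filtration}
In this subsection we assume that
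\begin{equation}\label{standing}
  \text{$M$ is locally standard and face-acyclic, and all $\pi_0(G_x)$ are tame.}
\end{equation}
Put $M_j=\{x\colon\rk G_x\ge r-j\}$ and $Q_j=M_j/G$, and let $E^j=H_G^{*+j}(M_j,M_{j-1})$, graded by $*$. Restriction and the connecting homomorphisms give the \emph{Atiyah--Bredon complex} of graded $P$-modules, cf.~\cite{Fr2}:
\begin{equation}\label{AB}
  0\to L\to E^0\to E^1\to\dots\to E^r\to0.
\end{equation}

Call a facial submanifold $(S,N)$ \emph{essential} if $S$ is a maximal torus of $G_x$ for some $x\in N$. Let $N^\circ$ be the set of all such $x$, and put
\[
  F=N/Z_S,\qquad F^\circ=N^\circ/Z_S,\qquad W_F=\Gamma_N/Z_S.
\]
The set $N^\circ$ is exactly where $Z_S/S$ has finite isotropy groups. By Lemma~\ref{inherit}, Proposition~\ref{interior} applies to this action. So $F^\circ$ is an acyclic orientable homology manifold of dimension $j=r-\dim S$. By Poincar\'e duality, $H_c^*(F^\circ)$ is one-dimensional and concentrated in degree $j$. The tame group $W_F$ acts on it by a character $\varepsilon_F$.

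\begin{lemma}\label{terms}
There is an isomorphism of graded $P$-modules
\[
  E^j\cong\bigoplus_{\dim F=j}\bigl(\varepsilon_F\otimes H^*(BS)\bigr)^{W_F},
\]
where the sum runs over the $G$-conjugacy classes of essential facial submanifolds. In particular, $E^j$ is concentrated in even non-negative degrees, and is zero or Cohen--Macaulay of dimension $r-j$. The complex~\eqref{AB} is exact in degrees $\le0$.
\end{lemma}
\begin{proof}
Since the maximal tori of an isotropy group are conjugate, $M_j\setminus M_{j-1}$ is the disjoint union of the relatively closed sets $GN^\circ$, one for each class. For the same reason, the fibre of the proper map $G\times_{\Gamma_N}N^\circ\to GN^\circ$ over $x\in N^\circ$ is $K/N_K(S)$, where $K=G_x$. Let $K^0$ be the identity component of $K$. The fibre is the quotient of $K^0/S$ by the Weyl group of $K^0$, which embeds in $N_G(S)/Z_S$ and so is tame. By transfer, the fibre has no $p$-torsion in its cohomology. It is rationally acyclic, hence acyclic. The Vietoris--Begle theorem now gives, with compact supports,
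\[
  H^*_{G,c}(GN^\circ)\cong H^*_{\Gamma_N,c}(N^\circ)\cong H^*_{Z_S,c}(N^\circ)^{W_F}.
\]

The isotropy group of $Z_S$ at $x$ is $Z_K(S)$. It contains $S$ as a central subgroup, and the quotient embeds in the tame group $\pi_0(K)$. So the Leray sheaf of $EZ_S\times_{Z_S}N^\circ\to F^\circ$ is constant with stalk $H^*(BS)$. The Leray spectral sequence with compact supports has the single column $H_c^j(F^\circ)\otimes H^*(BS)$, and the formula follows. The ring $H^*(BS)$ is a finitely generated Cohen--Macaulay $P$-module of dimension $r-j$, and so is each of its non-zero direct summands.

Finally, $Q_j\setminus Q_{j-1}$ is the disjoint union of the spaces $F^\circ/W_F$. Hence $H^*(Q_j,Q_{j-1})$ is concentrated in degree $j$ and maps isomorphically onto the degree zero part of $E^j$. The degree zero part of $E^0\to\dots\to E^r$ therefore computes $H^*(Q)=\kk$. This proves the last claim.
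\end{proof}

The next argument is due to Atiyah~\cite{At}.

\begin{lemma}\label{atiyah}
If $\q\subset P$ is a prime ideal and $L_\q$ is free, then~\eqref{AB} is exact after localisation at $\q$.
\end{lemma}
\begin{proof}
Put $B^j=H_G^{*+j}(M,M_{j-1})_\q$, so that $B^0=L_\q$ and $B^{r+1}=0$. By Lemma~\ref{terms}, $B^j$ is supported at primes of height $\ge j$. Suppose that $B^j$ has projective dimension $\le j$. Then its associated primes have height $\le j$, so the map $B^{j+1}\to B^j$ in the exact sequence of the triple is zero. We obtain an exact sequence $0\to B^j\to E^j_\q\to B^{j+1}\to0$. As $E^j$ has projective dimension $\le j$, the module $B^{j+1}$ has projective dimension $\le j+1$. The lemma follows by induction on $j$.
\end{proof}

The two preceding lemmas will bound the degrees of the local cohomology $H^*_\m(L)$ from below. Poincar\'e duality bounds them from above.

\begin{lemma}\label{upper}
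If $H$ is finite, then each $H^i_\m(L)$ vanishes in positive degrees.
\end{lemma}
\begin{proof}
We use the equivariant homology $H_*^T$ of Allday, Franz and Puppe, graded cohomologically. It has the following properties over any field~\cite[\S\S2--3]{AFP}. There are long exact sequences of $R$-modules for pairs. There is a spectral sequence $\Ext_R^i(H_T^*(X,Y),R)\Rightarrow H_*^T(X,Y)$, in which internal degree $d$ contributes to degree $d+i$. Lastly, $H_*^T(M)$ is isomorphic to $H_T^*(M)$ with degrees lowered by $\dim M$. The filtration argument below also follows~\cite{AFP}.

Put $D^j=H_*^T(M_j,M_{j-1})$. By Lemma~\ref{terms} the spectral sequence has one column, and $D^j\cong\Ext_R^j(R\otimes_PE^j,R)$ as graded modules. So $D^j$ is zero or Cohen--Macaulay of dimension $r-j$. Moreover, $\Ext_R^i(D^j,R)$ is $R\otimes_PE^j$ for $i=j$ and zero otherwise.

Suppose that $H_*^T(M_{j-1})$ has a filtration with quotients $D^0,\dots,D^{j-1}$. Its associated primes have height $<j$, so the connecting map $D^j\to H_*^T(M_{j-1})$ vanishes. By induction, $H_*^T(M)$ has a filtration with quotients $D^0,\dots,D^r$. It follows that $\Ext_R^j(H_*^T(M),R)$ is a subquotient of $R\otimes_PE^j$, and so vanishes in negative degrees.

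Since $H$ is finite, $\dim M=\dim G+r$. By~\eqref{degrees}, the canonical module $\omega$ of $P$ is free on a generator of degree $\dim M$. Hence
\[
  \Ext_R^j(H_*^T(M),R)\cong R\otimes_P\Ext_P^j(L,\omega),
\]
and $\Ext_P^j(L,\omega)$ vanishes in negative degrees. By local duality, its graded dual is $H_\m^{r-j}(L)$.
\end{proof}

\begin{proposition}\label{free}
Assume~\eqref{standing}. If $H$ is finite and $H^{odd}(M^A)=0$ for all admissible $A\ne1$, then $H^{odd}(M)=0$.
\end{proposition}
\begin{proof}
Let $\q\ne\m$ be a prime of $P$, and let $\p\subset R$ lie over it. By Lemma~\ref{localis} and the hypothesis, $H_T^*(M)_\p$ is free. By faithful flatness $L_\q$ is free. So Lemma~\ref{atiyah} shows that the complex~\eqref{AB} has cohomology of finite length. Denote this complex by $\mathcal C$, with $L$ in position $-1$. There is a hypercohomology spectral sequence
\[
  H_\m^i(\mathcal C^j)\Rightarrow H^{i+j}(\mathcal C).
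\]
For $j\ge0$ its terms vanish unless $i+j=r$, by Lemma~\ref{terms}. Hence
\[
  H_\m^i(L)\cong H^{i-1}(\mathcal C)\qquad\text{for }i<r.
\]
The right-hand side vanishes in degrees $\le0$ by Lemma~\ref{terms}, and the left-hand side vanishes in degrees $>0$ by Lemma~\ref{upper}. Thus $L$ has depth $r$ and is free. By Lemma~\ref{atiyah} it embeds in $E^0$, so it is concentrated in even degrees. Therefore $H_T^*(M)$ is a free $R$-module concentrated in even degrees, and $H^*(M)=\kk\otimes_RH_T^*(M)$ by the Eilenberg--Moore spectral sequence.
\end{proof}

\subsection{Arbitrary principal isotropy groups}
When $H$ is not a finite tame group, we embed the cohomology of $M$ in that of a manifold built from a fixed point set.

\begin{proposition}\label{dominate}
Let $p\ne2$, and let $M$ be a $G$-manifold such that $H$ is infinite, or finite but not tame. If $H^{odd}(M^A)=0$ for all admissible $A\ne1$, then $H^{odd}(M)=0$.
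\end{proposition}
\begin{proof}
We first find $g\in T$, topologically generating an admissible subgroup $A\ne1$, whose conjugacy class $C$ satisfies
\begin{equation}\label{euler}
  \chi(C\cap H)\ne0\quad\text{in }\kk.
\end{equation}
If $H$ is finite, the number of its elements of order $p$ is prime to $p$, so some class of such elements will do. If $H$ is infinite, we may assume that it has a maximal torus $S\subset T$, and we let $g$ generate $S$. An element of $C\cap H$ commuting with $S$ generates a torus commuting with $S$, so it lies in $S$. Thus
\[
  \chi(C\cap H)=\chi\bigl((C\cap H)^S\bigr)=|C\cap S|=|N_G(S)/Z_S|,
\]
and~\eqref{euler} holds again.

Consider the closed manifold
\[
  \widetilde M=\{(x,h)\in M\times C\colon hx=x\}\cong G\times_{Z(g)}M^A,
\]
whose components may have different dimensions. The bundle $G\times_TM^A\to\widetilde M$ has fibre $Z(g)/T$, whose Euler characteristic is the order of a subgroup of $W$. By the Becker--Gottlieb transfer it is injective in cohomology. Its total space fibres over $G/T$ with fibre $M^A$. Hence $H^{odd}(\widetilde M)=0$, and it remains to show that the projection $\varphi\colon\widetilde M\to M$ is injective in cohomology.

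Let $\tau$ and $\nu$ be the vector bundles over $\widetilde M$ whose fibres at $(x,h)$ are the $h$-invariant complements of the fixed subspaces in $\g$ and in the tangent space $\mathcal T_xM$. Then
\[
  \mathcal T_{(x,h)}\widetilde M=\tau\oplus(\mathcal T_xM)^h,\qquad
  \mathcal T_xM=\nu\oplus(\mathcal T_xM)^h.
\]
The differential $d\varphi$ is the sum of the infinitesimal action $\tau\to\nu$ and the identity. As $A$ has no character of order two, $h$ has no real eigenvalues on $\tau$ or $\nu$. Give both bundles the complex structure for which the eigenvalues of $h$ have positive imaginary part. Then $\tau\to\nu$ is complex linear, and an orientation of $M$ induces one of $\widetilde M$.

Let $x$ be a principal point with $G_x=H$. Every $h\in H$ fixes $V_x$, so $\tau\to\nu$ is onto along $\Phi=\varphi^{-1}(x)\cong C\cap H$. Thus $x$ is a regular value, and $\mathcal T\Phi$ is the complex bundle $\ker(\tau\to\nu)$, with the orientation of a fibre of $\varphi$. Let $\gamma$ be the total Chern class of $\tau-\nu$, and $\mu\in H^{\dim M}(M)$ the orientation class. Then
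\[
  \langle\varphi^*\mu\cdot\gamma,[\widetilde M]\rangle=\langle\gamma,[\Phi]\rangle=\chi(\Phi)\ne0.
\]
So $\varphi^*\mu\ne0$, and $\varphi^*$ is injective by Poincar\'e duality on $M$.
\end{proof}

\begin{theorem}\label{converse}
Let $W$ be tame and $c(M)=0$. Then $H^{odd}(M)=0$ if and only if $M$ is locally standard and face-acyclic.
\end{theorem}
\begin{proof}
The ``only if'' part is Theorem~\ref{direct}. We prove the ``if'' part by induction on $\dim M$, for all $G$ at once. By Lemma~\ref{inherit} we may assume that the action is effective, and then $H^{odd}(M^A)=0$ for all admissible $A\ne1$ by induction. If $H$ is finite and tame, then~\eqref{standing} holds by Proposition~\ref{interior}(4), and Proposition~\ref{free} applies. This covers $p=2$, since in that case $G=T$ and $H=1$. In all other cases Proposition~\ref{dominate} applies.
\end{proof}

\subsection{Betti numbers}

\begin{corollary}\label{betti}
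Let $\kk=\Q$, $c(M)=0$ and $H^{odd}(M)=0$. Then
\[
  \sum_ib_{2i}(M)\,q^i=\prod_{i=1}^r(1-q^{d_i})
  \sum_F\frac{(-1)^{\dim F}}{|W_F|}\sum_{w\in W_F}
  \frac{\varepsilon_F(w)}{\det(1-qw\mid\mathfrak s)}.
\]
The outer sum runs over the conjugacy classes of essential facial submanifolds $(S,N)$, and $\mathfrak s$ is the Lie algebra of $S$.
\end{corollary}
\begin{proof}
Condition~\eqref{standing} holds by Theorem~\ref{direct}, and $L\cong P\otimes H^*(M)$ is free. So~\eqref{AB} is exact by Lemma~\ref{atiyah}. Take Hilbert series, using Lemma~\ref{terms} and Molien's formula.
\end{proof}

For $G=T$ the right-hand side is $\sum_F(q-1)^{\dim F}$, the $h$-polynomial of $Q$.

\section{A face-acyclic action with torsion}\label{torsion}

\begin{theorem}\label{counter}
Let $G=SU(2)^3$. There is a simply connected $12$-dimensional $G$-manifold $M$ with $c(M)=0$ which is locally standard and face-acyclic over every $\kk$, and has $H^3(M;\Z)\cong\Z/2$.
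\end{theorem}
\begin{proof}
Put $Y=G/T$. Identify $H^2(Y;\Z)$ with the weight lattice $\Z^3$ of the diagonal torus, with its standard basis $e_1,e_2,e_3$. Let $\Lambda\subset\Z^3$ be the sublattice of vectors with even coordinate sum. It has the basis
\[
  \lambda_1=e_1+e_3,\qquad\lambda_2=e_2+e_3,\qquad\lambda_3=2e_3.
\]
The common kernel of these characters is the central subgroup $J=\{\pm(1,1,1)\}$.

\smallskip\noindent\emph{Construction.} Let $X\subset\C P^4$ be the quadric $\{[a:z]\colon\det a=z^2\}$, where $a$ is a complex $2\times2$ matrix. Let $G$ act on $B=X\times X$ by
\[
  (g_1,g_2,g_3)\cdot([a:z],[b:w])=([g_1ag_3^{-1}:z],[g_2bg_3^{-1}:w]).
\]
The point $o=([E_{12}:0],[E_{12}:0])$, where $E_{12}$ is the matrix unit, has isotropy group $T$. Up to sign, its tangent weights are $2e_1,2e_3,\lambda_1$ in the first factor and $2e_2,2e_3,\lambda_2$ in the second. So the slice to the orbit $Go\cong Y$ has weights $\lambda_1,\lambda_2,\lambda_3$.

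Next, let $T$ act on $(\C P^1)^3$ through the characters $\lambda_1,\lambda_2,\lambda_3$, and put $D=G\times_T(\C P^1)^3$. The points $(0,0,0)$ and $(\infty,\infty,\infty)$ give two orbits $Y_0,Y_\infty\cong Y$, with the same real slice representation as $Go$. Remove tubular neighbourhoods of $Y_0$ and $Y_\infty$ from $D$, and of $Go$ from two copies of $B$. Glue the three pieces equivariantly along their boundaries, which are $S^5$-bundles over $Y$. The resulting manifold $M$ is simply connected. Its principal isotropy group is $J$, and $c(M)=c(B)=c(D)=0$.

\smallskip\noindent\emph{Faces.} Neither $B$ nor $D$ has odd-degree cohomology over any $\kk$. By Theorem~\ref{direct}, both are locally standard and face-acyclic. Local standardness is a local condition, so it holds for $M$.

Let $A$ be admissible. Each component of $Y^A$ is the $Z_A$-orbit of a $T$-fixed point. Over such a component, the $A$-fixed part of a removed tube has as its $Z_A$-quotient a point or a cone over a simplex. So the faces of $M$ are obtained from faces of $B$ and $D$ by cutting off vertices and gluing along the resulting simplices. The cut faces remain acyclic, and it suffices to see that they are glued along a tree.

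If $A\subset J$, three orbit spaces are glued in a chain. If $A\not\subset J$, then every $W$-conjugate of $A$ acts non-trivially on some factor of $(\C P^1)^3$. No component of its fixed point set then contains both $(0,0,0)$ and $(\infty,\infty,\infty)$. Hence each component of $D^A$ meets $Y_0\cup Y_\infty$ in at most one $Z_A$-orbit. Thus each face of $D$ is glued along at most one simplex, and every gluing joins a face of $D$ to a face of $B$. No cycles arise, so $M$ is face-acyclic.

\smallskip\noindent\emph{Cohomology.} We now use integer coefficients. The removed orbits have codimension six, so the Mayer--Vietoris sequence reads
\[
  H^2(B)\oplus H^2(D)\oplus H^2(B)\longrightarrow H^2(Y_0)\oplus H^2(Y_\infty)
  \longrightarrow H^3(M)\longrightarrow0.
\]
The group $H^2(B)$ is generated by the two hyperplane classes, which restrict to $\pm\lambda_1$ and $\pm\lambda_2$ on $Go$. The group $H^2(D)$ is generated by $H^2(Y)$, which restricts diagonally, and by the classes dual to the three submanifolds where one fibre coordinate is zero. These restrict to $(\pm\lambda_i,0)$. The image of the first map is therefore $\{(\alpha,\beta)\colon\alpha-\beta\in\Lambda\}$, and $H^3(M)\cong\Z^3/\Lambda\cong\Z/2$.
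\end{proof}

For $SU(2)^3$ the order of the Weyl group is $8$. So for this group the criterion of Theorem~\ref{converse} holds over $\F_p$ exactly when $p\nmid|W|$.

\end{document}
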